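# Principal blocks with at most ten irreducible characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Sylow $p$-subgroups of all finite groups whose principal $p$-block has at most ten ordinary irreducible characters. This was previously known up to six characters. For odd $p$ we also determine the fusion systems. For $p=2$ we classify the defect groups of all blocks, principal or not, with at most eight characters. The results on principal blocks use the recent proof of the blockwise Alperin weight conjecture.

## 1. Introduction

Let $G$ be a finite group, $P$ a Sylow $p$-subgroup and $B_0(G)$ the principal $p$-block. For a block $B$, let $k(B)$, $k_0(B)$ and $l(B)$ count its irreducible ordinary, height zero and Brauer characters.

### Previous results

Brandt [Br] showed that blocks with two characters have defect group $C_2$. The Sylow subgroups for which $k(B_0(G))$ is 3, 4 or 5 were determined by Belonogov (see [KS]), Koshitani–Sakurai [KS] and Rizo–Schaeffer Fry–Vallejo [RSV]. Hung, Schaeffer Fry and Vallejo [HSV] proved that $k(B_0(G))=6$ forces $|P|=9$. To my knowledge no larger value has been classified, although the case $k=7$, $l=6$ is in [HST].

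For arbitrary blocks, Martínez, Rizo and Sanus [MRS] treated $k(B)=4,5$, assuming the Alperin–McKay conjecture. The order of a defect group is bounded in terms of $k(B)$, by [MoRS] for principal blocks and by Fan [Fa] in general. These bounds are much too large to give a classification.

### New results

Subscripts on $D$, $SD$, $Q$ and $\mathrm{Dic}$ denote group orders, and $2O$ is the binary octahedral group. Write $P(X)$ for a Sylow 2-subgroup of $X$. Let $M=\mathbb Z[\omega]/(4)\cong C_4^2$, where $\omega$ is a primitive cube root of unity. For $u\in\{-1,1+2\omega\}$ put $T_u=M\rtimes\langle u\rangle$, a group of order 32.

**Theorem A.** *If $k=k(B_0(G))$ satisfies $7\le k\le 10$, then $P$ is one of the following groups. Every entry occurs.*

| $k$ | $p$ odd | $p=2$ |
|---|---|---|
| 7 | $C_7,\ C_{11},\ C_{13}$ | $Q_8,\ D_{16},\ SD_{16},\ Q_{16}$ |
| 8 | $C_{13},\ C_{17},\ C_5^2$ | $C_8,\ C_4\times C_2,\ C_2^3,\ C_4^2,\ C_2^4,\ SD_{16},\ Q_{16}$ |
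| 9 | $C_9,\ C_3^2,\ C_{19},\ C_7^2$ | $Q_{16},\ P(\mathrm{PSL}_3(4)),\ P(\mathrm{PSU}_3(4))$ |
| 10 | $C_{17},\ C_{25},\ C_5^2,\ C_7^2,\ C_{11}^2$, both nonabelian groups of order 27 | the six groups of order 16 and class 2, $C_4\wr C_2,\ C_2^2\wr C_2,\ T_{-1},\ T_{1+2\omega},\ P(\mathrm{Sz}(8))$ |

In particular, if $p$ is odd and $P$ is nonabelian, then $k(B_0(G))\ge10$, and equality forces $|P|=27$.

For odd $p$ we obtain a necessary and sufficient condition in terms of the fusion system $\mathcal F_P(G)$. Its case $k=6$ recovers both main theorems of [HSV].

**Theorem B.** *Let $p$ be odd and $k\le10$. Then $k(B_0(G))=k$ if and only if $\mathcal F_P(G)$ is the fusion system of a group $H$ with $F^*(H)=O_p(H)$ and exactly $k$ conjugacy classes.*

These groups $H$ are listed in Section 2. The bound 10 is sharp. The principal 3-block of $\mathrm{PSL}_3(3)$ has 11 characters, and its fusion system has no nontrivial normal subgroup.

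**Theorem C.** *Let $B$ be any 2-block of a finite group, with defect group $D$ and $k(B)\le8$. Then one of the following holds:*

- *$k(B)=|D|\le4$;*
- *$k(B)=5$ and $D\in\{D_8,Q_8\}$;*
- *$k(B)\in\{7,8\}$ and $D$ is in the corresponding row of Theorem A.*

The new case of Theorem C is $k(B)=8$. The smaller values can be deduced from [MRS], [NST] and [Ru]. The entry $p=2$, $k=9$ of Theorem A can also be obtained with the help of [JZ].

### What the proofs use

Theorems A and B use the following result.

**Weight theorem** (OpenAI [OAI, Theorem 1.1]). *For every block $B$ of a finite group, $l(B)$ is the number of conjugacy classes of $B$-weights.*

This is a 2026 preprint. We use it as a black box, only for principal blocks and only through Lemma 2.1. Theorem C and Proposition 3.1 do not depend on it. We also use the classification of finite simple groups and the tables in [Atl] and [VV]. The method of counting orbits of unipotent and semisimple characters comes from [RSV], [HS] and [HSV].

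## 2. Preliminaries

### Groups with few classes

A group $H$ with $F^*(H)=O_p(H)$ has only one $p$-block, so $k(B_0(H))$ is its class number $k(H)$. Vera López and Vera López [VV] list all finite groups with at most eleven classes. Those with $F^*(H)=O_p(H)$ and $7\le k(H)\le10$ are as follows. For $p\ge5$, all the actions are fixed-point-free.

**For odd $p$:**

- $k=7$: $C_7$; $C_7\rtimes C_6$; $C_{11}\rtimes C_e$ ($e=2,5$); $C_{13}\rtimes C_e$ ($e=3,4$).
- $k=8$: $C_{13}\rtimes C_e$ ($e=2,6$); $C_{17}\rtimes C_4$; $C_5^2\rtimes E$ with $E=Q_8,\mathrm{Dic}_{12},\mathrm{SL}_2(3)$.
- $k=9$: $C_9$; $C_3^2$; $C_3\times S_3$; $C_3^2\rtimes E$ with $E=C_2^2,C_8,D_8,SD_{16}$; $C_{19}\rtimes C_e$ ($e=3,6$); $C_7^2\rtimes E$ with $E=\mathrm{SL}_2(3),2O$.
- $k=10$: $C_{17}\rtimes C_e$ ($e=2,8$); $C_{25}\rtimes C_4$; two groups $C_5^2\rtimes C_4$; $C_5^2\rtimes C_6$; $C_7^2\rtimes E$ with $E=\mathrm{Dic}_{12},Q_{16}$; $C_{11}^2\rtimes\mathrm{SL}_2(5)$; $\mathrm{ASL}_2(3)$; the three groups $P\rtimes C_2$ with $P$ nonabelian of order 27 and nontrivial action.

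**For $p=2$:**

- $k=7$: $D_{16}$; $SD_{16}$; $Q_{16}$; $\mathrm{SL}_2(3)$.
- $k=8$: the abelian groups of order 8; $C_2^3\rtimes E$ with $|E|=3,7,21$; the Frobenius groups $C_4^2\rtimes C_3$, $C_2^4\rtimes C_3$ and $C_2^4\rtimes C_5$; $\mathrm{GL}_2(3)$; $2O$.
- $k=9$: the Frobenius groups $P(\mathrm{PSL}_3(4))\rtimes C_3$ and $P(\mathrm{PSU}_3(4))\rtimes C_3$; $\mathrm{ASL}_2(4)$.
- $k=10$: the six groups of order 16 and class 2; $C_2\times S_4$; $A_4\rtimes C_4$; $C_4^2\rtimes S_3$, with Sylow subgroup $C_4\wr C_2$; $C_2^4\rtimes E$ with $E=C_6,S_3,D_{10}$, each with Sylow subgroup $C_2^2\wr C_2$; the two groups $M\rtimes\langle\omega,u\rangle$; a Borel subgroup of $\mathrm{Sz}(8)$.

All these Sylow subgroups appear in the corresponding rows of Theorem A. They account for every entry except $Q_{16}$ with $k=9$, which occurs in $\mathrm{SL}_2(7)$.

### Reduction by fusion

The following consequence of Alperin's conjecture is well known.

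**Lemma 2.1.** *The number $k(B_0(G))$ depends only on $\mathcal F=\mathcal F_P(G)$.*

*Proof.* Let $(Q,\varphi)$ be a weight, and put $N=N_G(Q)$ and $C=QC_G(Q)$. By Brauer's third main theorem, the weight belongs to $B_0(G)$ exactly when $\varphi$ lies in $B_0(N)$.

The block $B_0(N)$ is the only one covering $B_0(C)$, and the blocks of $C$ and $C/Q$ correspond bijectively. So the condition is that the constituents of $\varphi_C$ lie in $B_0(C/Q)$. These constituents have defect zero in $C/Q$. Hence the condition says that $C/Q$ is a $p'$-group and $C\le\ker\varphi$.

By the weight theorem, $l(B_0(G))$ is therefore the total number of defect zero characters of the groups $\mathrm{Out}_{\mathcal F}(Q)$, where $Q$ runs over the classes of $\mathcal F$-centric subgroups.

Finally, $k(B_0(G))=\sum_x l(B_0(C_G(x)))$, summed over the $\mathcal F$-classes of elements of $P$ [Na, Theorems 5.12 and 6.7]. If $x$ is chosen fully centralized, then $C_G(x)$ has fusion system $C_{\mathcal F}(x)$. ∎

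Call a nonabelian simple group *$p$-large* if its Sylow $p$-subgroups are neither abelian nor trivial intersection sets.

**Lemma 2.2.** *Let $G$ have least order among the groups with a given $p$-fusion system $\mathcal F$. Then $O_{p'}(G)=1$. Moreover, either $F^*(G)=O_p(G)$, or $G$ has a component $L$ with $L/Z(L)$ $p$-large.*

*Proof.* Factoring out $O_{p'}(G)$ does not change $\mathcal F$, so $O_{p'}(G)=1$. Put $Y=O_p(G)$, $N=F^*(G)$ and $R=P\cap N$. Suppose that no simple factor of $N/Y$ is $p$-large.

Take the upper central series of $Y$, followed by the preimages of the upper central series of $R/Y$. Components centralize $Y$, so this is a central series of $R$.

We claim that its terms are strongly closed in $\mathcal F$. The terms inside $Y$ are normal in $G$. Elements of $R/Y$ that are conjugate in $N/Y$ are conjugate in $N_{N/Y}(R/Y)$, by Burnside's fusion theorem or the trivial intersection property in each factor. Since $G=N_G(R)N$, the claim follows for the remaining terms.

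A subgroup having a central series of strongly closed subgroups is normal in $\mathcal F$ [AKO, Proposition I.4.6]. Thus $\mathcal F=\mathcal F_P(N_G(R))$. By minimality $R\trianglelefteq G$, and so $N=Y$. ∎

### Normal subgroups

We use the following standard facts for $N\trianglelefteq G$; see [Na, Chapter 9] and [HSV].

**(N1)** $\mathrm{Irr}(B_0(G/N))\subseteq\mathrm{Irr}(B_0(G))$. Every character of $B_0(N)$ lies under a character of $B_0(G)$.

**(N2)** Suppose that $\chi\in\mathrm{Irr}(G)$ is irreducible on $N$, and let $b$ be a block of $G/N$. Then the $\beta\chi$ with $\beta\in\mathrm{Irr}(b)$ are distinct irreducible characters in a single block of $G$. This follows from Gallagher's theorem, since multiplication by $\chi$ preserves having a common Brauer constituent.

**(N3)** If $G/N$ is a $p$-group, then $B_0(G)$ is the only block covering $B_0(N)$.

**(N4)** If $G/N$ is a $p'$-group and $G$ acts nontrivially on $\mathrm{Irr}(B_0(N))$, then at least two characters of $B_0(G)$ lie over $1_N$. Indeed, $NC_G(P)\ne G$ by the Alperin–Dade theorem, and all irreducible characters of $G/NC_G(P)$ lie in $B_0(G)$.

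## 3. Simple groups

Let $c(S)$ be the number of $\mathrm{Aut}(S)$-orbits on $\mathrm{Irr}(B_0(S))$.

**Proposition 3.1.** *If $S$ is $p$-large, then at least one of the following holds.*

1. *$c(S)\ge11$.*
2. *$p$ is odd, $c(S)\ge5$, and $k(B_0(X))\ge11$ whenever $S\le X\le\mathrm{Aut}(S)$.*
3. *$p=2$, and $B_0(S)$ has at least three $\mathrm{Aut}(S)$-orbits of characters of even degree.*
4. *$p=2$, and $S$ is $A_7$, $\mathrm{PSL}_3(4)$, or $\mathrm{PSL}_2(q)$ with $q\equiv\pm1\pmod 8$.*

The proof occupies this section. Let $k(a,w)$ be the number of $a$-tuples of partitions of total size $w$. It is nondecreasing in each variable, and
$$k(2,3)=10,\quad k(2,4)=20,\quad k(2,5)=36,\quad k(3,3)=22,\quad k(4,3)=40.$$

### 3.1. Sporadic and alternating groups

For the sporadic groups and the Tits group, the character tables [Atl] give (2) for odd $p$ and (3) for $p=2$. The tight example is $M_{12}$. Its principal 3-block has 11 characters, and the even degrees in its principal 2-block are 54, 66 and 120. The bound on $c(S)$ in (2) follows from $|\mathrm{Out}(S)|\le2$.

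Let $S=A_n$ and $w=\lfloor n/p\rfloor$. Then $k(B_0(S_n))=k(p,w)$ [Ol], so $c(S)\ge k(p,w)/2$ for $n\ne6$. If $p$ is odd, then $w\ge p$, and (1) holds.

Let $p=2$. For $n=6,7$ we have (4), and for $n\ge10$ we have (1). For $n=8,9$, two of the 20 relevant partitions are self-conjugate, so $c(S)=11$.

### 3.2. Groups of Lie type

Let $S$ be of Lie type over $\mathbb F_q$. Let $\tilde S$ be its group of inner-diagonal automorphisms, and $S^*$ the simply connected group dual to $\tilde S$. The set $\mathrm{Irr}(\tilde S)$ is partitioned into Lusztig series $\mathcal E(t)$, indexed by the semisimple classes of $S^*$. We use the following facts; see [Ca], [CE] and the summary in [JZ, §2.2].

**(L1)** The unipotent characters restrict to distinct irreducible characters of $S$, which extend to their stabilizers in $\mathrm{Aut}(S)$. They are $\mathrm{Aut}(S)$-invariant, apart from the pairs labelled by degenerate symbols in type $D_n$, two triples in type $D_4$, one pair in each of $B_2(2^f)$ and $G_2(3^f)$, and some pairs in $F_4(2^f)$ [M2, Theorems 2.4 and 2.5].

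**(L2)** The degrees in $\mathcal E(t)$ are the unipotent degrees of $C_{S^*}(t)$ multiplied by $|S^*:C_{S^*}(t)|_{q'}$. If $t$ is not conjugate to $zt$ for any $1\ne z\in Z(S^*)$, these characters are irreducible on $S$.

**(L3)** Suppose that $\chi\in\mathcal E(t)$ and $\chi'\in\mathcal E(t')$ lie over $\mathrm{Aut}(S)$-conjugate characters of $S$. Then $\chi(1)=\chi'(1)$. Also $t'$ is conjugate to $z\sigma(t)$, where $z\in Z(S^*)$ and $\sigma$ is a product of field and graph automorphisms.

We write $\mathrm{PSL}_n^\epsilon$ for $\mathrm{PSL}_n$ if $\epsilon=1$ and for $\mathrm{PSU}_n$ if $\epsilon=-1$.

### 3.3. Defining characteristic

Suppose that $p\mid q$. Since $S$ is $p$-large, its BN-rank is at least 2. The principal block contains every irreducible character except the Steinberg character $\mathrm{St}$.

Let $r$ be the rank of the algebraic group, $d=|Z(S^*)|$, and $v$ the number of $\mathrm{Aut}(S)$-orbits of unipotent characters. The group $S^*$ has $q^r$ semisimple classes. So (L3) gives
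$$c(S)\ge v-1+\left\lceil\frac{q^r-d}{|\mathrm{Out}(S)|}\right\rceil. \tag{3.1}$$
If $v\ge11$, then (1) holds. By (L1), the other types are as follows, where $q=p^f$.

| Type | $A_2$ | $A_3,{}^2A_3$ | $A_4,{}^2A_4$ | $B_2$ | $G_2$ | ${}^3D_4$ | $D_4,{}^2D_4$ |
|---|---|---|---|---|---|---|---|
| $v\ge$ | 3 | 5 | 7 | 5 | 9 | 8 | 10 |
| $\lvert\mathrm{Out}(S)\rvert\le$ | $2df$ | $2df$ | $2df$ | $2f$ | $2f$ | $3f$ | $6df$ |

Substitution in (3.1) gives (1), except for the following groups.

- $\mathrm{PSL}_3(2)\cong\mathrm{PSL}_2(7)$ and $\mathrm{PSL}_3(4)$ satisfy (4).
- $\mathrm{PSL}_3(3)$ satisfies (2): the two groups $X$ have $k(B_0(X))=11$ and $13$.
- For $\mathrm{PSL}_3(7)$, (3.1) gives 10. The series of $\mathrm{diag}(-1,-1,1)$ contains two different degrees, so (1) holds.
- $\mathrm{PSL}_4(2)\cong A_8$ was treated above.
- $\mathrm{PSU}_4(2)\cong\mathrm{PSp}_4(3)$, $\mathrm{PSU}_4(3)$ and $\mathrm{Sp}_4(4)$ have 13, 14 and 12 different character degrees [Atl]. So they satisfy (1).

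### 3.4. Non-defining characteristic: the general case

Suppose that $p\nmid q$. Among the Suzuki and Ree groups, only ${}^2F_4$ with $p=3$ is $p$-large; we defer it to §3.5. For the other groups, let $e$ be the order of $q$ modulo $p$, or modulo 4 if $p=2$. Let $W_e$ be the relative Weyl group of a Sylow $e$-torus.

The principal $e$-Harish-Chandra series consists of $k(W_e)$ unipotent characters, all in $B_0(\tilde S)$ [BMM], [En]. For every $p$-element $t\in S^*$, the semisimple character $\chi_t\in\mathcal E(t)$ lies in $B_0(\tilde S)$ (Hiss; see [JZ, Lemma 2.10]). Taking $t$ noncentral, we see that ten orbits of unipotent characters in $B_0(S)$ suffice for (1).

*Let $p$ be odd.* A nonabelian Sylow subgroup forces $p\mid|W_e|$ [MT, Theorem 25.14].

- For $\mathrm{PSL}_n^\epsilon(q)$ we have $W_e=C_a\wr S_w$, where $a$ is the order of $\epsilon q$ modulo $p$ and $w=\lfloor n/a\rfloor\ge p$. This gives $k(a,w)\ge10$ orbits unless $a=1$ and $n\le5$.
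- For the other classical groups, let $a$ be the order of $q^2$ modulo $p$. If $W_e=C_{2a}\wr S_w$, then $w\ge3$ and we get $k(2a,w)\ge10$ orbits. Otherwise $W_e$ has index 2 in such a group, and the type is $D_n$ or ${}^2D_n$ with $n=aw$. For $n\ge5$ we get at least $k(2a,w)/2\ge18$ orbits.
- The last possibility with $n=4$ is $D_4(q)$ with $p=3$. The series has 13 characters in at least 9 orbits. Two elements of order 3, with centralizers of types $A_3$ and $A_1^3$, give two more orbits.
- In types $F_4$, $E_6$, ${}^2E_6$, $E_7$ and $E_8$, the group $W_e$ is $W(F_4)$, some $W(E_n)$, or the reflection group $G_{31}$. It has at least 25 classes, so we get at least 13 orbits.

*Let $p=2$.* The last item applies unchanged. In classical types, the principal block is the only unipotent block [CE, Theorem 21.14]. This gives ten unipotent orbits except for $\mathrm{PSp}_4(q)$ and $\mathrm{PSL}_n^\epsilon(q)$ with $n\le5$. For $n=2$ we have (4).

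### 3.5. Non-defining characteristic: the remaining groups

In every remaining case, $B_0(\tilde S)$ is the only unipotent block of positive defect. See [CE, Chapter 21] for the classical groups, [En] for $G_2$ and ${}^3D_4$, and [M1] for ${}^2F_4$. By [CE, Theorem 9.12], it therefore contains all of $\mathcal E(t)$ for every $p$-element $t\ne1$.

In the following table, $\zeta$ has order $p$, $i$ has order 4, and elements of classical groups are given by their eigenvalues. In the first two rows $p\mid q-\epsilon$. The types describe the Lie-type factors of the finite group $C_{S^*}(t)$, ignoring twists and field extensions. The last column counts different degrees in each $\mathcal E(t)$. All counts are lower bounds.

| $S$ | $p$ | Unipotent orbits | Elements $t$ | Types | Degrees |
|---|---|---|---|---|---|
| $\mathrm{PSL}_4^\epsilon$ | 3 | 5 | $(\zeta,\zeta,\zeta,1)$; $(\zeta,\zeta,\zeta^{-1},\zeta^{-1})$ | $A_2$; $A_1^2$ | $3+3$ |
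| $\mathrm{PSL}_5^\epsilon$ | 3, 5 | 7 | $(1,1,1,\zeta,\zeta^{-1})$; $(1,\zeta,\zeta,\zeta^{-1},\zeta^{-1})$ | $A_2$; $A_1^2$ | $3+3$ |
| $G_2$, ${}^3D_4$ | 3 | 6 | two classes of order 3 | $A_2$; $A_1$ | $3+2$ |
| ${}^2F_4$ | 3 | 8 | order 3 | $A_2$ | $3$ |
| $\mathrm{PSL}_5^\epsilon$ | 2 | 7 | $(-1,-1,-1,-1,1)$ | $A_3$ | $5$ |
| $\mathrm{PSp}_4$ | 2 | 6 | $(1,1,-1,-1)$; $(1,1,i,-i)$ | $A_1^2$; $A_1$ | $3+2$ |
| $G_2$, ${}^3D_4$ | 2 | 7 | order 2; order 4 | $A_1^2$; any | $3+1$ |

The last row uses that both groups have eight unipotent characters of positive 2-defect. By (L3), every row gives (1). Three families remain.

**$\mathrm{PSL}_4^\epsilon(q)$ with $p=2$.** There is a unipotent character of even degree $q^2(q^2+1)$. For $t=(1,1,i,-i)$, the two characters in $\mathcal E(t)$ are irreducible on $S$ by (L2). Their degrees are different multiples of $q^2+1$. So (3) holds.

**$\mathrm{PSL}_3^\epsilon(q)$ with $p=2$.** There is a unipotent character of even degree $q(q+\epsilon)$. Let $t_1=(1,i,-i)$, and let $t_2$ generate the Sylow 2-subgroup of the cyclic torus of order $q^2-1$. These are regular 2-elements of different orders. Their characters have even degrees of the form $(q\pm1)(q^2+\epsilon q+1)$. Since $|\tilde S:S|$ is odd, (3) holds.

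**$\mathrm{PSL}_3^\epsilon(q)$ with $p=3$.** The Sylow subgroups are nonabelian, so $9\mid q-\epsilon$. Let $\eta$ be a root of unity of order 9. Then $B_0(S)$ contains:

- (a) three invariant unipotent characters;
- (b) the three constituents of $\chi_t$ for $t=(1,\eta^3,\eta^{-3})$;
- (c) two characters of different degrees from $t=(\eta,\eta,\eta^{-2})$;
- (d) the three characters from $t=(1,\eta^j,\eta^{-j})$ with $j=1,2,4$.

By (L3), characters in different items are not $\mathrm{Aut}(S)$-conjugate. So $c(S)\ge7$. The sets (b) and (d) are invariant, and $\mathrm{Aut}(S)$ acts on (d) through $(\mathbb Z/9)^\times/\{\pm1\}\cong C_3$.

Let $S\le X\le\mathrm{Aut}(S)$, and suppose first that $3\nmid|X:S|$. If $X$ fixes all eleven characters above, then $k(B_0(X))\ge11$. Otherwise they meet at least $3+2+2+3=10$ orbits of $X$, and (N4) supplies an eleventh character.

Now suppose that $3\mid|X:S|$. The group $\mathrm{Out}(S)$ has a normal Sylow 3-subgroup. So every 3-block of $X/S$ has positive defect, and hence at least three characters [Br]. Both $1_S$ and $\mathrm{St}$ extend to $X$. By (N1) and (N2), each lies under at least three characters of $B_0(X)$. Thus $k(B_0(X))\ge7+2+2=11$.

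So (2) holds, and Proposition 3.1 is proved. ∎

## 4. Odd primes

*Proof of Theorem B, and of Theorem A for odd $p$.* The "if" part of Theorem B follows from Lemma 2.1.

Conversely, suppose that $k(B_0(G))=k\le10$. By Lemma 2.1, we may assume that $G$ has least order among the groups with its fusion system. If $F^*(G)=O_p(G)$, take $H=G$.

Otherwise Lemma 2.2 gives a component $L$ with $S=L/Z(L)$ $p$-large. Let $N$ be the product of the $n$ conjugates of $L$, so that $N/Z(N)\cong S^n$. A character $\theta_1\times\dots\times\theta_n$ of $B_0(S^n)$ determines a multiset of $\mathrm{Aut}(S)$-orbits, and conjugation by $G$ preserves this multiset. By (N1),
$$10\ge\binom{c(S)+n-1}{n}.$$
Since $c(S)\ge5$, we get $n=1$. Then $X=G/C_G(L)$ is almost simple with socle $S$, and $k(B_0(X))\le10$. This contradicts Proposition 3.1.

Theorem B follows. The list in Section 2 now gives Theorem A for odd $p$. ∎

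## 5. Arbitrary 2-blocks

Let a group $E$ of odd order act on a finite abelian 2-group $A$, and let $\alpha\in H^2(E,\mathbb C^\times)$. For $U\le E$, let $k_\alpha(U)$ be the number of irreducible $\alpha$-projective characters of $U$. Put
$$K(A,E)=\sum_{a\in A/E}k_\alpha(E_a),$$
where $a$ runs over orbit representatives and $E_a$ is the stabilizer.

By Clifford theory, $K(A,E)$ counts the irreducible $\alpha$-projective characters of $\mathrm{Irr}(A)\rtimes E$. Their degrees are odd, and the squares of the degrees sum to $|A||E|$. Reducing modulo 8 gives
$$\min(|A|,8)\ \text{divides}\ K(A,E). \tag{5.1}$$
Frobenius reciprocity and the definition give, respectively,
$$K(A,U)\le|E:U|\,K(A,E),\qquad K(A_1\oplus A_2,E)=\sum_{a\in A_1/E}K(A_2,E_a). \tag{5.2}$$
Fan uses these relations, and the semilinear estimate in Step 3 below, for a different bound in [Fa, §2].

**Lemma 5.1.** *Suppose that $E$ acts faithfully and $K=K(A,E)\le8$. Then either $K=|A|$, or $K=8$ and $A\in\{C_4^2,C_2^4\}$.*

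*Proof.* If $A$ has rank at most 2, then $|E|\le3$ and $\alpha$ is trivial. Either $E=1$ and $K=|A|$, or $A$ is homocyclic of rank 2 and $K=3+(|A|-1)/3$. The claim follows.

If $A$ has rank at least 3, then $K(\Omega_1(A),E)\ge8$ by (5.1). So $K=8$ and $A$ is elementary abelian. Assume, for a contradiction, that $|A|\ge32$.

*Step 1: $A$ is irreducible.* Otherwise $A=A_1\oplus A_2$ with $A_1\ne0$ and $|A_2|\ge8$. Then (5.1) and (5.2) give $K\ge16$.

*Step 2: $A$ is primitive.* Suppose that $E$ permutes the summands of $A=A_1\oplus\dots\oplus A_s$ transitively, where $s>1$. Call the number of nonzero components of a vector its weight. Vectors of different weights lie in different orbits, so $s\in\{3,5,7\}$. Irreducibility gives $|A_1|\ge4$.

The kernel $U$ of the permutation action has index at most 3, 5 or 21, respectively. By (5.1) and (5.2),
$$2^{s-1}\min(|A_1|,8)\le K(A,U)\le8|E:U|.$$
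Hence $s=3$, $|A_1|=4$ and $E\le C_3\wr C_3$. There are 9, 27 and 27 vectors of weights 1, 2 and 3.

- If $|E|\le9$, then $E$ is cyclic, being abelian and irreducible. So $K\ge|E|+63/|E|>8$.
- If $|E|=27$, then $E$ is nonabelian. The number $k_\alpha(E)$ is odd, and it is not 1 because 27 is not a square. The vectors of weight 1 also contribute at least 3 to $K$. So the vectors of weight 3 form a single regular orbit. An element of order 3 permuting the summands would fix such a vector, so $E$ has an element of order 9. Thus $E\cong C_9\rtimes C_3$. This group has trivial Schur multiplier and 11 classes, so $K>8$.
- If $|E|=81$, then the nonzero vectors contribute at least $1+3+3$. The group $E$ has an element of order 9 that generates its own centralizer. Such an element is $\alpha$-regular, so $k_\alpha(E)>1$ and $K>8$.

We now use the structure of primitive solvable linear groups [MW, §§1–2]. Put $F=F(E)$. Then $Z=Z(F)$ is cyclic and spans a field $\mathbb F_q$ of endomorphisms of $A$. Write $|F:Z|=e^2$. Every prime divisor of $e$ divides $q-1$, and $|A|\ge q^e$, with equality if $e=1$. The group $F/Z$ is a direct sum of irreducible $E$-modules of even dimension, and $C_E(Z)/F$ acts on it faithfully and symplectically.

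*Step 3: the case $e=1$.* Write $q=2^n$, $m=|Z|$ and $f=|E:Z|$. Then $n\ge5$, and $f$ is an odd divisor of $n$. We have
$$8\ge\frac mf+\frac{q-1}{mf}\ge\frac{2\sqrt{q-1}}f.$$
So $(n,f)$ is one of $(5,5)$, $(7,7)$, $(9,9)$ and $(6,3)$.

In the first three cases, all Sylow subgroups of $E$ are cyclic, so $\alpha$ is trivial. Also $m\ge31$, and so $K\ge f+(m-1)/f>8$.

In the last case $m\in\{9,21,63\}$, and the displayed inequality excludes 63. If $m=9$, then $E\cong C_9\rtimes C_3$, which we have excluded. If $m=21$, then $k_\alpha(E)\ge7$, so $E$ acts regularly on the 63 nonzero vectors. Its Sylow subgroups are then cyclic, so $\alpha$ is trivial and $K\ge3+18/3>8$.

*Step 4: the case $e>1$.* A completely reducible linear group of odd order, on a nonzero space $V$ of odd order, has order at most $|V|^{3/2}/2$ [MW, Theorem 3.5]. Hence $|C_E(Z):F|\le e^3/2$, and
$$|E|\le\tfrac12(q-1)e^5\log_2q.$$
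There are at most seven nonzero orbits, so $q^{e-1}<\tfrac72e^5\log_2q$. This fails if $q\ge8$ and $e\ge7$, if $q\ge16$ and $e=5$, and if $q=4$ and $e\ge27$. So $e=3$ or $(e,q)=(9,4)$.

The case $e=3$ is impossible, because $\mathrm{GL}_2(3)$ has no irreducible subgroup of odd order. In the other case, $E/F$ is a subgroup of $\mathrm{Sp}_4(3)$ of odd order with $O_3(E/F)=1$. So $|E/F|\le5$, and $7|E|\le7\cdot3\cdot81\cdot5<4^9-1$. This is the final contradiction. ∎

*Proof of Theorem C.* Ruhstorfer [Ru] proved the Alperin–McKay conjecture for $p=2$: we have $k_0(B)=k_0(b)$, where $b$ is the Brauer correspondent of $B$. By Külshammer's theorem on normal defect groups (see [Sa, Chapter 1]), $b$ is Morita equivalent to a twisted group algebra of $D\rtimes E$. Here $E$ has odd order and acts faithfully on $D/D'$. Therefore
$$k_0(B)=K(\mathrm{Irr}(D/D'),E). \tag{5.3}$$
Moreover, $k(B)=k_0(B)$ if and only if $D$ is abelian [KM], [Ru].

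If $D$ is abelian, Lemma 5.1 gives the result. Otherwise $k_0(B)<8$, so $|D:D'|=4$ by (5.1). By Taussky's theorem, $D$ has maximal class. For $|D|=2^n$, Brauer and Olsson (see [Sa, Theorem 8.1]) proved that
$$k(B)-2^{n-2}\in\begin{cases}\{3\}&D\text{ dihedral},\\ \{3,4\}&D\text{ semidihedral},\\ \{3,4,5\}&D\text{ quaternion},\ n\ge4,\\ \{3,5\}&D=Q_8.\end{cases} \tag{5.4}$$
The theorem follows. ∎

## 6. Principal 2-blocks with nine or ten characters

By Theorem C, it remains to prove Theorem A for $p=2$ and $k\in\{9,10\}$. By Lemma 2.1, we may assume that $G$ has least order among the groups with its fusion system. If $F^*(G)=O_2(G)$, the list in Section 2 applies.

By Lemma 2.2, we may therefore assume that $O_{2'}(G)=1$ and that $G$ has a component $L$ with $S=L/Z(L)$ 2-large. In particular, $P$ is nonabelian.

If $P$ has maximal class, then (5.4) gives $P=Q_{16}$ and $k=9$. So assume that $|P:P'|\ge8$. Then $k_0(B_0(G))=8$ by (5.1) and (5.3). Hence
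$$B_0(G)\text{ has at most two characters of even degree.} \tag{6.1}$$

Cases (1) and (3) of Proposition 3.1 are now excluded by (N1), so $S$ is as in (4). Let $\theta\in\mathrm{Irr}(B_0(S))$ have even degree.

The principal 2-block of a nonabelian simple group has at least three character degrees [Ma, Theorem A]. If $G$ had a second component, multiplying such characters by $\theta$ would give three different even degrees in $B_0(E(G))$. This contradicts (6.1). So $L\trianglelefteq G$. Put $C=C_G(L)$ and $X=G/C$, an almost simple group with socle $S$.

### Case 1: $S=\mathrm{PSL}_3(4)$

The principal block of a double cover of $S$ contains characters of degrees 10, 20 and 28 [Atl]. So (6.1) gives $L=S$.

The block $B_0(S)$ has nine characters, including a unipotent character of degree 20. That character extends to $X$ by (L1). The centralizer in $X$ of a Sylow 2-subgroup of $S$ is a 2-group, so $B_0(X)$ is the only block covering $B_0(S)$. Gallagher's theorem and (6.1) now give $|X:S|\le2$.

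Suppose that $|X:S|=2$. A non-invariant character of $B_0(S)$ would induce a third character of even degree. So all nine are invariant, and $k\ge18$, a contradiction.

Hence $G=S\times C$ and $k=9\,k(B_0(C))$. It follows that $k=9$ and $P=P(\mathrm{PSL}_3(4))$.

### Case 2: $S=A_7$ or $S=\mathrm{PSL}_2(q)$

The Sylow 2-subgroups of $L$ are dihedral of order at least 8 or quaternion of order at least 16. Since $P$ does not have maximal class, $|G:L|$ is even.

We claim that $4\nmid|G:L|$. Otherwise $k(B_0(G/L))\ge4$. If $S=A_7$, all five characters of $B_0(S)$ extend to characters of $B_0(X)$. Then (N2) gives $k\ge20$.

If $S=\mathrm{PSL}_2(q)$, we find eleven characters of $B_0(G)$ as follows.

- The characters $1_S$ and $\mathrm{St}$ extend to $X$. Since $X/S$ is abelian, they have extensions in $B_0(X)$. By (N2), they lie under at least eight characters of $B_0(G)$.
- The block $B_0(S)$ has two characters of odd degree $(q\pm1)/2$, which are interchanged by $\mathrm{PGL}_2(q)$. Let $\xi$ be one of them, and $I$ its stabilizer in $G$. Then $|G:I|\le2$ and $I/LC$ is cyclic, so $\xi$ has an extension in $B_0(I/C)$. Since $|I:L|$ is even, (N2) gives two characters of $B_0(I)$ over $\xi$. The Clifford correspondence and (N3) give two characters of $B_0(G)$.
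- At least one further character lies over $\theta$.

This contradiction proves the claim.

Thus $G/L$ has a Sylow 2-subgroup of order 2, and $G$ has a subgroup $G_0\ge L$ of index 2. The group $P\cap L$ is a Sylow 2-subgroup of $G_0$; let $2^n$ be its order. By Brauer and Olsson [Sa, Theorem 8.1], $B_0(G_0)$ has exactly $2^{n-2}-1$ characters of height one.

This number is odd, so $G$ fixes one of these characters. By (N3), its two extensions lie in $B_0(G)$, and they have even degree. So $k=10$. By (6.1), $B_0(G_0)$ has no other character of height one, and so $n=3$.

Therefore $|P|=16$. Since $P$ is nonabelian and not of maximal class, it has class 2. This completes the proof of Theorem A. ∎
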